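# Linear-Size Code Surgery: Synthesizing Asymptotically Optimal Ancilla Systems for Arbitrary QLDPC Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Code surgery measures a logical operator of a quantum low-density parity-check (QLDPC) code by attaching an ancilla system, whose size is the main space cost of the operation. For an operator of weight $W$, the best general construction with sparse checks and sparse detectors uses $O(W\log W)$ ancilla qubits. We give a randomized polynomial-time synthesis procedure that uses $O(W)$ ancilla qubits and checks for every QLDPC stabilizer code. This is optimal for graph-based surgery up to a constant factor. The procedure preserves the distance $d$, keeps all checks and detectors sparse, and has a threshold under phenomenological noise. The saving comes from measuring only part of the cycle space of the ancilla graph, chosen so that every nontrivial error of weight below $d$ is still detected. We also obtain linear-size cross-code measurements and extractors of size $O(n)$ for codes of length $n$. The results are asymptotic, and the constant factor in the size is very large.

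## 1 Introduction

QLDPC codes store quantum information with little overhead, but computing on that information takes additional hardware. Code surgery [2, 3, 4] provides it in a way that does not depend on the code family. An ancilla graph is attached to the support of a logical operator, and the eigenvalue of the operator is read from low-weight checks. The same mechanism moves information between different codes.

This paper asks how small the ancilla graph can be. Let the operator have weight $W$ and the code have distance $d$. The scheme of Cohen et al. [2] uses $O(Wd)$ qubits, and that of Williamson and Yoder [3] uses $O(W\log^3W)$. Zhou, Javadi-Abhari and Li [1] treat the graph as a compiler intermediate representation (IR). Their synthesizer, GeneCS, saves about 85% of the ancilla qubits on their benchmarks, but it needs $\Omega(W\log W)$ qubits in the worst case (Proposition 7.1). The best general bound is $O(W\log W)$, due to Yuan et al. [6], who expect it to be optimal for procedures based on an auxiliary graph. Williamson and Yoder ask which families of good codes admit linear overhead.

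The logarithmic factors in [1, 3, 6] have one cause: the cycle checks must be sparse and must also generate the whole cycle space. Fault tolerance needs less. Preparing the ancilla qubits already fixes every cycle operator to $+1$. It is therefore enough that no error of weight below $d$ can change a cycle operator without triggering a measured check.

We meet this weaker requirement at linear cost using three ideas. **First**, we compress the graph repeatedly. Each edge of a smaller graph is a short walk in the previous one, and the walks form the checks of a good classical code. An undetected error must then be dense in one of the compressed graphs. **Second**, a single chain of amplifiers carries a dense error from any scale back to full size. The sizes in both chains form geometric series, as in Spielman's classical codes [14]. **Third**, a constant amount of thickening brings all degrees down to small explicit values.

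The contributions are as follows.

1. **A relaxed surgery graph IR.** We replace completeness of the cycle checks by $d$-completeness. We prove that this suffices for distance $d$, fault distance $d$, and a threshold (Theorems 3.1 and 3.2).
2. **Linear-size synthesis.** Every logical Pauli operator of a QLDPC code can be measured with $O(W)$ ancilla qubits and checks (Theorem 3.3 and Corollary 3.4). If the path matching graph has degree at most $\Delta\ge2$, new checks have weight at most $\Delta+4$ and ancilla qubits have degree at most $\Delta+3$.
3. **Cross-code measurements and extractors.** The logarithmic factor also disappears from both of these (Section 7.2).

## 2 Preliminary

### 2.1 Stabilizer Codes

Let $\mathcal Q$ be an $[[n,k,d]]$ stabilizer code with $d\ge2$ and stabilizer group $\mathcal S$. It need not be CSS. Each check has weight at most $w$, and each qubit lies in at most $w$ checks, for a constant $w$. We fix a logical operator $L=\prod_qL(q)$ of weight $W\ge d$, where $L(q)$ is its Pauli factor on qubit $q$. For a check $S$, let $K(S,L)$ be the set of qubits where the factors of $S$ and $L$ anticommute. This set has even size.

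### 2.2 Graph-Theoretic Preliminaries

Graphs may have parallel edges. Intermediate graphs may also have loops, which count twice toward the degree. We identify edge sets with vectors in $\mathbb F_2^E$ and call them *labelings*. The *cut* $\delta U$ consists of the edges with exactly one endpoint in $U$. A *cycle* is an edge set with even degree at every vertex. A labeling is a cut exactly when it has even overlap with every cycle.

The *frustration* of a labeling is
$$\operatorname{fr}_G(\alpha)=\min_{U\subseteq V}|\alpha+\delta U|.$$
It is unchanged by adding a cut and cannot increase under restriction to a subgraph.

For $P\subseteq V$, the *relative expansion* $\beta_d(G,P)$ is the largest $\beta$ such that $|\delta U|\ge\beta\min(d,|U\cap P|,|P\setminus U|)$ for all $U$.

For $g:V\to\mathbb R$ with mean $\mu$, put $\mathcal E_G(g)=\sum_{\{u,v\}\in E}(g(u)-g(v))^2$. We write $\lambda_2(G)\ge c$ if $\mathcal E_G(g)\ge c\|g-\mu\|^2$ for all $g$.

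An *$r$-permutation graph* is given by permutations $\sigma_1,\dots,\sigma_r$ of $V$. It has one edge from $v$ to $\sigma_j(v)$ for each pair $(v,j)$. By König's edge-coloring theorem, every directed multigraph with all in-degrees and out-degrees equal to $r$ has this form.

We use the Margulis–Gabber–Galil expanders [20, Theorem 8.2]. For every perfect square $N$ there is an explicit 4-permutation graph $\Xi_N$ on $N$ vertices whose nontrivial adjacency eigenvalues are at most $5\sqrt2$. Consequently,
$$\lambda_2(\Xi_N)\ge\tfrac23,\qquad |\delta U|\ge\tfrac13|U|\quad\text{whenever }|U|\le N/2.\tag{1}$$

### 2.3 Graph-Based Code Surgery

We use the construction of [3] in the notation of [1]. A *surgery graph* consists of:

- a connected loopless graph $G=(V,E)$, with one ancilla qubit per edge;
- a set of ports $P\subseteq V$, identified with $\operatorname{supp}(L)$;
- for each check $S$, a *path matching* $\mathcal M(S)\subseteq E$ whose odd-degree vertices are exactly $K(S,L)$;
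- a list $\mathcal C$ of cycles.

The *measured checks* are
$$A_v=L(v)\prod_{e\ni v}X(e),\qquad \overline S=S\,Z(\mathcal M(S)),\qquad B_C=Z(C)\quad(C\in\mathcal C),$$
where $L(v)=I$ for $v\notin P$. They commute with one another. With $L_U=\prod_{v\in U}L(v)$, we have
$$A_U:=\prod_{v\in U}A_v=L_U\,X(\delta U),\qquad A_V=L.$$

The *deformed stabilizer group* $\widetilde{\mathcal S}$ is generated by the $A_v$, the $\overline S$, and the operators $Z(z)$ for **all** cycles $z$. It encodes $k-1$ qubits [3]. The *load* of an edge is the number of members of $\mathcal C$ that contain it.

The *path matching graph* $G_0$ has vertex set $\operatorname{supp}(L)$. It is obtained by pairing up each set $K(S,L)$ and giving every pair its own edge. Its maximum degree is at most $w$.

## 3 Relaxed Surgery Graph IR and Synthesis Problem

### 3.1 Feasibility and Correctness

Call a labeling *flat* if it has even overlap with every $C\in\mathcal C$. Every cut is flat. The list $\mathcal C$ generates the cycle space exactly when every flat labeling is a cut. We ask for this only at low weight.

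**Definition 3.1 ($d$-completeness).** The list $\mathcal C$ is *$d$-complete* if every flat labeling of weight less than $d$ is a cut.

In topological terms, the 2-complex with faces $\mathcal C$ has 1-cosystole at least $d$.

**Definition 3.2 (Feasible surgery graph).** A surgery graph is *feasible* if:

1. $\beta_d(G,P)\ge1$;
2. $\mathcal C$ is $d$-complete;
3. the measured checks have weight $O(1)$, and each qubit lies in $O(1)$ of them.

**Theorem 3.1 (Distance preservation).** For a feasible surgery graph, every Pauli operator of weight less than $d$ that commutes with all measured checks lies in $\widetilde{\mathcal S}$ up to a phase.

*Proof.* See Appendix A.1.

Thus the deformed code has distance at least $d$, and its sparse measured checks alone enforce that distance. If the unmeasured cycle operators are regarded as gauge operators, the result is a QLDPC subsystem code of dressed distance at least $d$.

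The measurement protocol is the standard one [3]. It starts from a code state.

1. Measure the checks of $\mathcal Q$ for any number of rounds.
2. Prepare the edges in $|0\rangle$, and measure all $A_v$, $\overline S$ and $B_C$ for $d$ rounds.
3. Measure the edges in the $Z$ basis, obtaining $y\in\mathbb F_2^E$.
4. Measure the checks of $\mathcal Q$ for at least one round.

The result is the product of the first-round outcomes of the $A_v$. The byproduct correction is $L_U$, where $\delta U=y$.

We use phenomenological noise. A *location* is either a qubit before a round or the readout, where a Pauli error may occur, or a measurement outcome, which may be flipped. As usual, the outcomes of the final round are noiseless. The noise has *rate* $p$ if any $s$ given locations are all faulty with probability at most $p^s$. A *detector* is a parity of outcomes that vanishes in every noiseless run.

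**Theorem 3.2 (Fault tolerance).** For a feasible surgery graph, the protocol has a set of detectors with the following properties.

1. Each detector involves $O(1)$ outcomes and is affected by $O(1)$ locations. Each location affects $O(1)$ detectors.
2. A fault on fewer than $d$ locations that triggers no detector changes neither the result nor the output state.
3. There is a constant $p_0>0$ such that, at any rate $p\le p_0$, minimum-weight decoding fails with probability at most $N_{\rm loc}(p/p_0)^{d/2}$. Here $N_{\rm loc}$ is the number of locations.

*Proof.* See Appendix A.2.

### 3.2 Linear-Size Synthesis

From now on, implicit constants may depend on a degree bound $\Delta$.

**Theorem 3.3 (Linear-size synthesis).** Fix $\Delta\ge2$. Let $G_0$ be a loopless graph of maximum degree at most $\Delta$ on a set $P$ of $W\ge2$ vertices, and let $0<\eta<1$. A randomized algorithm with expected running time polynomial in $W$ and $1/\eta$ outputs a connected loopless graph $G\supseteq G_0$ and a list of cycles $\mathcal C$ such that:

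1. $|V|+|E|+|\mathcal C|=O(W)$;
2. vertices have degree at most $\Delta+4$, and vertices of $P$ have degree at most $\Delta+2$;
3. cycles in $\mathcal C$ have length at most $4$, and edges have load at most $\Delta+1$;
4. $\beta_W(G,P)\ge1$;
5. with probability at least $1-\eta$, the list $\mathcal C$ is $W$-complete.

Properties 1–4 hold in every run, and the size does not depend on $\eta$.

**Corollary 3.4.** Every weight-$W$ logical Pauli operator of a QLDPC stabilizer code has a feasible surgery graph with $O(W)$ ancilla qubits and checks.

*Proof.* Apply Theorem 3.3 to the path matching graph and use $d\le W$. Each repaired check $\overline S$ has weight at most $3w/2$, each edge lies in at most one path matching, and each data qubit gains at most one check. ∎

Sections 4–6 prove Theorem 3.3.

### 3.3 The Attachment Transformation

We add one transformation to the IR. It makes the labels on one graph a prescribed linear function of the labels on another.

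**Definition 3.3 (Walk map).** A *walk map* $\varphi:F'\to F$ sends vertices to vertices and sends each edge $\{u,v\}$ to a walk from $\varphi(u)$ to $\varphi(v)$, possibly empty. The *pullback* $\varphi^*\alpha$ labels each edge of $F'$ by the sum of $\alpha$ along its walk. The map is *bounded* if the walks have length $O(1)$ and together traverse each edge $O(1)$ times.

Walk maps compose, and so do their pullbacks.

**Definition 3.4 (Attachment).** Let $T$ be a rooted spanning tree of the current graph. Let $F'$ and $F$ be subgraphs that share no edges with each other or with $T$. Suppose $\varphi:F'\to F$ sends each vertex to itself or to an ancestor. *Attaching along $\varphi$* adds one cycle to $\mathcal C$ for each edge $e=\{u,v\}$ of $F'$. This cycle is the sum modulo 2 of $e$, the walk $\varphi(e)$, and the tree paths from $u$ to $\varphi(u)$ and from $v$ to $\varphi(v)$.

Any labeling can be made to vanish on $T$ by adding a cut. If $\alpha$ is flat and vanishes on $T$, the attached cycles give
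$$\alpha|_{F'}=\varphi^*(\alpha|_F).\tag{2}$$

We fix the following constants, which are not optimized:
$$t=6\cdot10^6,\qquad b=40^t,\qquad D=64b+8\Delta,\qquad \gamma=\frac1{700\,bD},\qquad \varepsilon=\frac{\gamma}{13\,bD}.$$
Let $m=b^h$ be the least power of $b$ with $m\ge4bD$. Every power of $b$ is a perfect square.

## 4 Compressing Graphs via Random Words

We want to shrink a graph by a factor $b$ without losing any nonzero labeling of small frustration. For ordinary bits, a random sparse parity-check matrix would do this. Here each parity check must be a walk, so its edges have to be joined by additional *connector* edges. Giving each check its own connectors would cost more edges than the compression saves.

**Key idea.** We divide the permutations that define the graph into groups and use the same connectors for every group. Each group, taken alone, sees a random code from Gallager's ensemble [15]. The number of connector permutations does not grow with the number of groups.

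Let $\Gamma$ be a $D$-permutation graph on $bN$ vertices, where $N$ is a perfect square. Let $q$ be a $b$-to-1 map from its vertices onto $[N]$.

**Phase 1: Merging vertices.** Apply $q$ to the endpoints of all edges. The result is a $bD$-permutation graph on $[N]$. Divide its permutations into $D/8$ groups of size $8b$. Add the four permutations of $\Xi_N$, and add independent uniformly random permutations $\pi_{ij}$ for $i\in[4]$ and $j\in[8b]$. The $\pi_{ij}$ are the connectors.

Call the resulting graph $\Gamma^+$. It has at most $2bD$ permutations. Sending each edge to its image gives a walk map $q:\Gamma\to\Gamma^+$.

**Phase 2: Forming words.** For each group $(\sigma_1,\dots,\sigma_{8b})$ and each $i\in[4]$, form the permutation
$$\omega_i=\sigma_{8b}\,\pi_{i,8b}\cdots\sigma_2\,\pi_{i2}\,\sigma_1\,\pi_{i1}.$$
Let $\Gamma'$ consist of these $D/2$ words, copies of the $32b$ connectors, and a copy of $\Xi_N$. Since $32b+4\le D/2$, we can pad it with identity permutations to a $D$-permutation graph on $[N]$.

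Define $\varphi:\Gamma'\to\Gamma^+$ to be the identity on vertices. It sends a word edge to the walk that spells the word, a copied edge to its original, and a padding loop to the empty walk. Both $q$ and $\varphi$ are bounded, since each position of each word traverses any given edge at most once.

**Lemma 4.1 (Compression).** For any $0<\eta'<1$, the connectors can be sampled in expected time polynomial in $N$ and $1/\eta'$ so that, with probability at least $1-\eta'$, every labeling $\alpha$ of $\Gamma^+$ satisfies
$$\alpha\ne0\ \text{ and }\ \varphi^*\alpha=0\quad\Longrightarrow\quad\operatorname{fr}_{\Gamma^+}(\alpha)>\varepsilon N.\tag{3}$$

*Proof.* See Appendix A.3.

## 5 Amplifying Frustration across Scales

Repeated compression makes a nontrivial flat labeling dense in some compressed graph. That graph may be tiny, so the density must be carried back to size $W$. Doing so separately for each scale would cost $W\log W$ again. We use one chain of growing graphs and let each scale enter the chain at the matching size.

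### 5.1 Clouds and Powers

Let $F$ be an $r$-permutation graph on $V$, with $r$ a perfect square. Its *cloud graph* $F^\circ$ is the 5-permutation graph on $V\times[r]$ that consists of:

- a copy of $\Xi_r$ on each *cloud* $\{v\}\times[r]$;
- the *transport* permutation $(v,j)\mapsto(\sigma_j(v),j)$.

The projection $\mathrm{pr}:F^\circ\to F$ sends cloud edges to empty walks and transport edges to the corresponding edges of $F$.

**Lemma 5.1 (Clouds).** Every labeling $\alpha$ of $F$ satisfies $\operatorname{fr}_{F^\circ}(\mathrm{pr}^*\alpha)\ge\operatorname{fr}_F(\alpha)/6$. If $\lambda_2(F)\ge r/12$, then $\lambda_2(F^\circ)\ge1/150$.

*Proof.* See Appendix A.4.

Now let $F$ be a 10-permutation graph on $N$ vertices. Take an alphabet of 40 letters: the ten permutations, their ten inverses, and twenty idle letters. The $b=40^t$ words of length $t$ define a $b$-permutation graph $F^{(t)}$. Each of its edges maps to the walk that spells its word.

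The *amplifier* of $F$ is $\operatorname{Amp}(F)=(F^{(t)})^\circ$. It is a 5-permutation graph on $V\times[b]$, and composition gives a bounded walk map $\psi:\operatorname{Amp}(F)\to F$.

**Lemma 5.2 (Amplification).** If $\lambda_2(F)\ge1/150$, then every labeling $\alpha$ of $F$ satisfies
$$\frac{\operatorname{fr}_{\operatorname{Amp}(F)}(\psi^*\alpha)}{bN}\ \ge\ \min\left(\frac{\operatorname{fr}_F(\alpha)}N,\ \frac1{24}\right).$$

*Proof.* See Appendix A.5.

Below $1/24$, no density is lost. The lemma can therefore be applied any number of times.

### 5.2 Combining the Two Chains

Algorithm 1 places both chains on the levels of one tree. Every graph placed on a level receives its own edges.

> **Algorithm 1: Compression and Amplification**
>
> **Input:** $G_0$, $\eta$, and an integer $\kappa\ge1$ with $b^\kappa\ge W$.
> **Output:** a graph $G_1\supseteq G_0$ and a list of cycles $\mathcal C_1$.
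>
> 1. **Tree.** Build a complete $b$-ary tree with levels $V_0,\dots,V_{\kappa+h-1}$, where $|V_i|=b^i$. Identify $V_{i+j}$ with $V_i\times[b^j]$ by ancestry. Make the vertices of $G_0$ additional leaves, with distinct parents in $V_\kappa$. Call this tree $T$.
> 2. **Embedding.** Orient $G_0$ and copy it to $V_\kappa$ by the parent map. Add arcs until all in-degrees and out-degrees equal $D-4$, then add $\Xi_{b^\kappa}$. This gives a $D$-permutation graph $\Gamma_\kappa$. Attach $G_0$ to its copy.
> 3. **Compression.** For $i=\kappa-1,\dots,0$, apply Section 4 to $\Gamma_{i+1}$, using the parent map and $\eta'=\eta/\kappa$. Place the resulting graphs $\Gamma_i^+$ and $\Gamma_i:=\Gamma'$ on $V_i$. Attach along $q:\Gamma_{i+1}\to\Gamma_i^+$ and along $\varphi:\Gamma_i\to\Gamma_i^+$.
> 4. **Amplification.** For $i=0,\dots,\kappa-1$:
>    - Form an $m$-permutation graph $\widehat\Gamma_i$ from a copy of $\Gamma_i^+$, a further $m/8$ copies of its subgraph $\Xi_{b^i}$, and identity permutations. Map copied edges to their originals and padding loops to empty walks.
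>    - Place $Y_i=(\widehat\Gamma_i)^\circ$ on $V_{i+h}$. Attach along the composite map $Y_i\to\Gamma_i^+$.
>    - If $i\ge1$, place $Y_i'=\operatorname{Amp}(F_{i-1})$ on $V_{i+h}$ and attach along $\psi$. If $i=0$, let $Y_0'$ be a second copy of $Y_0$, attached in the same way as $Y_0$.
>    - Set $F_i=Y_i\cup Y_i'$, a 10-permutation graph on $V_{i+h}$.

**Theorem 5.3 (Bounded-degree construction).** There is a constant $c_1$, independent of $\kappa$, $W$ and $\eta$, for which the output of Algorithm 1 has the following properties.

1. $G_1$ is connected and has $O(b^\kappa)$ vertices, edges and listed cycles.
2. Degrees, cycle lengths and loads are at most $c_1$. Vertices of $P$ have degree at most $\Delta+1$.
3. $\beta_W(G_1,P)\ge1/3$.
4. With probability at least $1-\eta$, the list $\mathcal C_1$ is $(\varepsilon b^{\kappa-1}/6)$-complete.

*Proof.* See Appendix A.6.

## 6 Meeting Small Degree Budgets

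The degrees of $G_1$ are bounded but large. We reduce them by vertex splitting, followed by the usual thickening and cellulation [3, 23]. Only $O(1)$ layers are needed, because the cycles already have bounded length and load.

Run Algorithm 1 with the least $\kappa$ such that
$$\varepsilon b^{\kappa-1}/6\ge(c_1+1)W.\tag{4}$$
Then $W\le b^\kappa=O(W)$. Apply the following three steps.

**Splitting.** Delete all loops from the graph and from the listed cycles. Replace each vertex outside $P$ by a path with one vertex per incident edge. Each listed cycle extends uniquely to a cycle by adding edges of these paths. Decompose each extension into edge-disjoint simple cycles. Call the result $(G_2,\mathcal C_2)$. Its maximum degree is at most $\max(3,\Delta+1)=\Delta+1$.

**Thickening.** Each cycle of $\mathcal C_2$ meets $O(1)$ others. Color the cycles greedily with $\chi=O(1)$ colors so that cycles of the same color are vertex-disjoint. Take $\ell=\max(\chi+1,\,3(c_1+1))$ copies of $G_2$, called *layers*, and join consecutive copies of each vertex by a vertical edge. The ports and $G_0$ lie in layer 1. List every rectangle between consecutive copies of an edge, and list each cycle of color $j$ in layer $j+1$.

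**Cellulation.** For each colored cycle $(v_1,\dots,v_s)$, add the chords $\{v_j,v_{s+1-j}\}$ for $2\le j\le(s-1)/2$. Replace the cycle by the resulting cells, which have length at most 4.

**Proposition 6.1.** The resulting pair $(G,\mathcal C)$ has all the properties stated in Theorem 3.3. In Corollary 3.4, every new check has weight at most $\Delta+4$ and every ancilla qubit lies in at most $\Delta+3$ checks.

*Proof.* See Appendix A.7.

For an $X$-type or $Z$-type operator of a weight-6 bivariate bicycle code, $\Delta\le3$. The new checks then have weight at most 7 and the ancilla qubits have degree at most 6. The budget of 12 used in [1] is met whenever $\Delta\le8$.

## 7 Evaluation

The evaluation is analytic. We report no experiments.

### 7.1 Overall Result

| Construction | Operator of weight $W$ | Extractor | Unmeasured gauge operators |
|---|---|---|---|
| Cohen et al. [2] | $O(Wd)$ | – | yes |
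| Gauging [3, 9] | $O(W\log^3W)$ | $O(n\log^3n)$ | no |
| GeneCS [1] | $\Omega(W\log W)$ in the worst case | – | no |
| Parsimonious surgery [6] | $O(W\log W)$ | $O(n\log n)$ | no |
| This paper | $O(W)$ | $O(n)$ | yes |

*Table 1: Ancilla size for general QLDPC codes.*

Every surgery graph is connected and contains $W$ ports. It therefore has at least $W-1$ ancilla qubits and $W$ vertex checks, so Corollary 3.4 is optimal up to a constant factor. The next proposition justifies the entry for GeneCS.

**Proposition 7.1.** There is a family of QLDPC instances on which the integrated synthesis algorithm of [1], with cycle-load budget $d_q$, uses $\Omega(W\log W/d_q)$ ancilla qubits in every run.

*Proof.* There are arbitrarily large connected cubic graphs $G_0$ on $W$ vertices with girth $g=\Omega(\log W)$ [24]. Take the hypergraph product [25] of $G_0$ with a path on $W$ vertices. Its qubits are $(v,j)$ for $j\in[W]$ and $(e,j)$ for $j\in[W-1]$.

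For $j<W$, the $X$ check $(v,j)$ acts on $(v,j)$, $(v,j+1)$ and all $(e,j)$ with $e\ni v$. For $e=\{u,v\}$ and $j\le W$, the $Z$ check $(e,j)$ acts on $(u,j)$, $(v,j)$ and whichever of $(e,j-1)$, $(e,j)$ exist.

The operators $L=\prod_vX(v,1)$ and $\prod_jZ(v_0,j)$ commute with all checks and anticommute with each other. Hence $L$ is logical, and its path matching graph is $G_0$.

The algorithm of [1] starts from a cycle basis of $G_0$, which has $W/2+1$ cycles of length at least $g$. It distributes them over $\ell$ copies of the base graph with load at most $d_q$ per edge. The copies of $G_0$ therefore contain at least $Wg/(2d_q)$ edges in total. ∎

### 7.2 Cross-Code Communication and Extractors

**Corollary 7.2 (Joint measurements).** Let $L_1,\dots,L_s$ be logical operators of weights $W_1,\dots,W_s$ in separate QLDPC blocks, possibly from different families. Their product can be measured with $O(W_1+\dots+W_s)$ ancilla qubits and checks. Theorems 3.1 and 3.2 hold with $d$ equal to the least distance among the blocks.

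*Proof.* Apply Corollary 3.4 to the direct sum of the blocks. ∎

An *extractor* [9] is one fixed ancilla system that can measure any logical Pauli operator of a block.

**Corollary 7.3 (Extractors).** Every QLDPC stabilizer code of length $n$ has a pair $(G,\mathcal C)$ of size $O(n)$ that gives a feasible surgery graph for every logical Pauli operator. All these measurements use subsets of one bounded-degree set of check–qubit connections.

*Proof.* Let $G_0$ have one vertex per data qubit and, for each check $S$, a separate path through $\operatorname{supp}(S)$. Its degree is at most $2w$. Apply Theorem 3.3 with $W=n$.

Given $L$, use $\operatorname{supp}(L)$ as the ports. Let $\mathcal M(S)$ be the unique subset of the path of $S$ whose odd-degree vertices are $K(S,L)$. Passing to a subset of the ports cannot decrease relative expansion, and $n$-completeness does not depend on $L$. Each $\overline S$ uses only $S$ and its own path, and each $A_v$ uses at most one fixed data qubit. ∎

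### 7.3 Limitations

The constant in Theorem 3.3 is astronomically large, so the construction gives no saving at the benchmark sizes of [1]. Its completeness guarantee holds with probability $1-\eta$, and we do not know an efficient deterministic version. The threshold concerns minimum-weight decoding, which need not be efficient. Finally, we do not settle whether $W\log W$ is optimal when the measured checks must generate the entire cycle space.

## 8 Related Work

Graph-based surgery is due to Williamson and Yoder [3] and Ide et al. [4]. The first sparse cycle checks for it came from Freedman–Hastings decongestion [5]. The closest result to ours is that of Yuan et al. [6], which builds on the tree-based cones of Berdnikov [7] and Hsieh, Li and Lin [8]. Our IR and problem formulation follow Zhou et al. [1]. Relative expansion, and its growth under thickening, come from Swaroop et al. [10].

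Leaving some operators unmeasured is not new. Cohen et al. [2] keep gauge qubits and protect the data with $O(d)$ layers. Williamson and Yoder [3] observe that cycle values can be inferred from preparation and readout alone. That option has linear size, but its detectors are unbounded and it comes with no threshold. Recent high-rate and fast schemes also allow dense detectors [11, 12], and [12] uses a cosystole condition on the ancilla system. Our contribution is to obtain linear size together with sparse detectors and full distance. The lower bound of [13] concerns measuring a whole logical subspace and does not conflict with our results.

Several tools are classical. The compress-then-amplify recursion is modeled on Spielman's codes [14], and the matrices in Lemma 4.1 are of Gallager's type [15]. Expander clouds go back to Papadimitriou and Yannakakis [19], and alternating them with powering follows Dinur [16] and Reingold [17]. The rounding step in Lemma 5.2 is a two-label version of the argument for unique games on expanders [18]. The cluster count in Theorem 3.2 is that of [21, 22]. The new steps are the realization of the compressing checks as walks with shared connectors, and the assembly of all scales into one surgery graph.

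## Appendix A: Proofs

Membership of Pauli operators in a group is understood up to a phase.

### A.1 Proof of Theorem 3.1

**Lemma A.1.** Consider a feasible surgery graph. Let $R$ be a Pauli operator on the data and $\alpha$ a flat labeling, with $\operatorname{wt}(R)+|\alpha|<d$. If $R\,X(\alpha)$ commutes with every $\overline S$, then there is $U\subseteq V$ with $\alpha=\delta U$ and $RL_U\in\mathcal S$. In particular, $R$ commutes with $L$.

*Proof.* By $d$-completeness, $\alpha=\delta U$ for some $U$. Complementing $U$ if necessary, assume $|U\cap P|\le|P\setminus U|$. Relative expansion gives $|\alpha|\ge\min(d,|U\cap P|)$. Since $|\alpha|<d$, we have $|U\cap P|\le|\alpha|$.

Both $R\,X(\alpha)$ and $A_U=L_UX(\alpha)$ commute with every $\overline S$. Their product $RL_U$ acts only on the data, so it commutes with every $S$. Its weight is at most $\operatorname{wt}(R)+|\alpha|<d$, so it lies in $\mathcal S$. Finally, $L$ commutes with $L_U$ and with $\mathcal S$, and hence with $R$. ∎

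To prove the theorem, write the given operator as $R\,X(\alpha)Z(z)$. It commutes with all $B_C$, so $\alpha$ is flat and Lemma A.1 applies. Multiply the operator by $A_U$, and then by the repaired versions of checks whose product is $RL_U$. What remains is an operator $Z(z')$ on the edges. It commutes with every $A_v$, so $z'$ is a cycle. Hence the original operator lies in $\widetilde{\mathcal S}$. ∎

### A.2 Proof of Theorem 3.2

**Noiseless runs.** This calculation is from [3]. All $\overline S$ and $B_C$ have value $+1$ throughout step 2. Let $a_v=\pm1$ be the vertex outcomes and $a=\prod_va_v$. For the input $|\Psi\rangle$, the data state after readout is
$$\langle y|\prod_v\frac{1+a_vA_v}2\,|\Psi\rangle|0\rangle=2^{-|V|}\sum_{U:\,\delta U=y}\Big(\prod_{v\in U}a_v\Big)L_U|\Psi\rangle.$$
Since $G$ is connected, this is $\pm2^{-|V|}L_U(1+aL)|\Psi\rangle$ if $y=\delta U$, and zero if $y$ is not a cut. The protocol therefore measures $L$.

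**Part 1.** Write outcomes as bits and form the following sequences:

- for each $v$, the outcomes of $A_v$;
- for each $C\in\mathcal C$, the bit $0$, then the outcomes of $B_C$, then $y\cdot C$;
- for each $S$, the bit $0$, then the outcomes of $S$, $\overline S$ and $S$ in time order.

The detectors are the sums of consecutive entries. For $S$, we add $y\cdot\mathcal M(S)$ to the detector that spans the readout. All detectors vanish in a noiseless run.

A Pauli error flips every later outcome with which it anticommutes. These flips cancel in every detector except those that span the time of the error. Part 1 now follows from the bounds on check weights and qubit degrees.

**Part 2.** All measurements are of Pauli operators. A run with fault $\Phi$ is therefore a noiseless run with some outcomes flipped and a Pauli error applied at the end. Let $R$ be the final data error and $\alpha$ the change in $y$.

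Call $\Phi$ *harmless* if it does not flip the result and, for some $U$, we have $\alpha=\delta U$ and $RL_U\in\mathcal S$. In that case the change in the byproduct correction cancels $R$ up to an element of $\langle\mathcal S,L\rangle$, so the output state is correct. Sums of harmless faults are harmless.

Suppose $\Phi$ triggers no detector and has fewer than $d$ locations. Then $\operatorname{wt}(R)+|\alpha|<d$. Summing all detectors of $C$ gives $\alpha\cdot C=0$. Summing all detectors of $S$ shows that $R\,X(\alpha)$ commutes with $\overline S$, because the last outcome is noiseless. Lemma A.1 provides the required $U$.

It remains to check the result. Some round of step 2 has no outcome fault. The vertex detectors vanish, so the result equals the product of the vertex outcomes in that round. Let $R'X(\alpha')Z(z')$ be the error accumulated before the round. Partial sums of detectors show that it commutes with all $B_C$ and $\overline S$. By Lemma A.1 it commutes with $L=A_V$, so the result is not flipped. Thus $\Phi$ is harmless.

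**Part 3.** Join two locations if they can affect a common detector. This graph has degree at most a constant $z$. The decoder chooses a fault $\Phi'$ with the fewest locations that explains the detectors, and undoes its effect.

Consider a connected component $J$ of the support of $\Phi+\Phi'$. The restriction of $\Phi+\Phi'$ to $J$ triggers no detector. Adding this restriction to $\Phi'$ replaces $\Phi'$ by $\Phi$ on $J$. By minimality, $\Phi$ has at least as many locations in $J$ as $\Phi'$ does, and hence at least $|J|/2$.

If all components have size below $d$, then $\Phi+\Phi'$ is harmless by part 2. There are at most $N_{\rm loc}(\mathrm ez)^s$ connected sets of $s$ locations. With $p_0=(4\mathrm ez)^{-2}$, the failure probability is therefore at most
$$N_{\rm loc}\sum_{s\ge d}(\mathrm ez)^s\,2^s\,p^{s/2}=N_{\rm loc}\sum_{s\ge d}2^{-s}(p/p_0)^{s/2}\le N_{\rm loc}(p/p_0)^{d/2}.\qquad∎$$

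### A.3 Proof of Lemma 4.1

**The matrix of a group.** Fix a group $(\sigma_1,\dots,\sigma_{8b})$. The walk for $\omega_i$ that starts at $v$ uses the $\sigma_j$-edge with tail $\tau_{ij}(v)$, where
$$\tau_{i1}=\pi_{i1},\qquad\tau_{ij}=\pi_{ij}\,\sigma_{j-1}\,\tau_{i,j-1}.$$
The map $(\pi_{ij})\mapsto(\tau_{ij})$ is a bijection, so the $\tau_{ij}$ are independent uniform permutations.

Let $H$ be the $4N\times8bN$ binary matrix with a one in row $(i,v)$ and column $(j,x)$ exactly when $x=\tau_{ij}(v)$. Suppose $\alpha$ vanishes on the connectors. Then the labels of $\varphi^*\alpha$ on the four words of the group are $H$ applied to the labels of $\alpha$ on the group.

**Distance of the matrices.** Fix $s$ columns, with $1\le s\le\gamma N$, and fix $i$. Reveal the rows $\tau_{ij}^{-1}(x)$ of these columns one at a time. Each is uniform among at least $N-s$ values. It therefore repeats an earlier row with conditional probability at most $s/(N-s)\le2s/N$.

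If the columns sum to zero, at least $s/2$ of the reveals are repeats. This has probability at most $2^s(2s/N)^{s/2}=(8s/N)^{s/2}$. The four values of $i$ are independent. By a union bound over column sets and groups, some group has a kernel vector of weight $s$ with probability at most
$$\frac D8\left(\frac{8\mathrm ebN}{s}\right)^s\left(\frac{8s}N\right)^{2s}\le\left(\frac{64\,\mathrm e\,bDs}{N}\right)^s\le4^{-s}.\tag{5}$$
No independence between groups is used.

**Sampling.** Let $s_0=\lceil\log_4(1/\eta')\rceil$. Resample the connectors until no group has a nonzero kernel vector of weight at most $\min(s_0,\gamma N)$.

To test this, join two columns if they share a row. The resulting graph has degree at most $32b$, and a nonzero kernel vector of minimum weight has connected support. It suffices to enumerate $N\cdot2^{O(s_0)}$ connected sets, which takes polynomial time.

By (5), each trial is accepted with probability at least $2/3$. Given acceptance, a nonzero kernel vector of weight at most $\gamma N$ exists with probability at most $\frac32\sum_{s>s_0}4^{-s}\le\eta'$. Assume from now on that there is none.

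**The implication (3).** Suppose $\varphi^*\alpha=0$ and $|\alpha+\delta U|\le\varepsilon N$. We may take $|U|\le N/2$. Since $\Gamma'$ contains copies of $\Xi_N$ and of the connectors, $\alpha$ vanishes on both. Hence at most $\varepsilon N$ edges of $\Xi_N$ leave $U$, and (1) gives $|U|\le3\varepsilon N$.

The graph $\Gamma^+$ has degree at most $4bD$, so
$$|\alpha|\le\varepsilon N+4bD\cdot3\varepsilon N\le\gamma N.$$
The restriction of $\alpha$ to each group is thus a kernel vector of weight at most $\gamma N$, and so is zero. Hence $\alpha=0$. ∎

### A.4 Proof of Lemma 5.1

**Frustration.** Let $U^\circ\subseteq V\times[r]$. Suppose $\mathrm{pr}^*\alpha+\delta U^\circ$ contains $x$ cloud edges and $x'$ transport edges. Define $U\subseteq V$ by a majority vote in each cloud, breaking ties arbitrarily. By (1), at most $3x$ vertices disagree with the vote of their cloud.

An edge in $\alpha+\delta U$ corresponds either to one of the $x'$ transport edges or to a transport edge with a disagreeing endpoint. Each vertex meets at most two transport edges. Therefore $\operatorname{fr}_F(\alpha)\le x'+6x\le6(x+x')$.

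**Spectral gap.** Let $g$ be a real function on $V\times[r]$ with mean $\mu$. Let $\bar g$ replace each value by the mean of its cloud. Split $\mathcal E_{F^\circ}$ into its cloud part $\mathcal E_c$ and its transport part $\mathcal E_{tr}$. By (1) and the hypothesis $\lambda_2(F)\ge r/12$,
$$\|g-\bar g\|^2\le\tfrac32\,\mathcal E_c(g),\qquad\|\bar g-\mu\|^2\le12\,\mathcal E_{tr}(\bar g).$$
Transport is a single permutation, so $\mathcal E_{tr}(f)\le4\|f\|^2$ for every $f$. Hence
$$\mathcal E_{tr}(\bar g)\le2\,\mathcal E_{tr}(g)+8\|g-\bar g\|^2\le2\,\mathcal E_{tr}(g)+12\,\mathcal E_c(g).$$
Adding the two orthogonal parts gives
$$\|g-\mu\|^2\le24\,\mathcal E_{tr}(g)+145.5\,\mathcal E_c(g)\le150\,\mathcal E_{F^\circ}(g).\qquad∎$$

### A.5 Proof of Lemma 5.2

Put $a=\operatorname{fr}_F(\alpha)/N$. Let $P_j$ be the signed permutation matrix whose $(v,\sigma_j(v))$ entry is $(-1)^{\alpha(v,j)}$. Set $\Lambda=20I-\sum_{j=1}^{10}(P_j+P_j^{\mathsf T})$. Then
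$$g^{\mathsf T}\Lambda g=\sum_{e=\{u,v\}}\big(g(u)-(-1)^{\alpha(e)}g(v)\big)^2.$$
The eigenvalues of $\Lambda$ lie in $[0,40]$. Let $\theta$ be the least one. If $x\in\{\pm1\}^V$ is negative exactly on $U$, then $x^{\mathsf T}\Lambda x=4|\alpha+\delta U|$.

**Bounding $\theta$ from below.** Take an eigenvector $g$ for $\theta$ with $\|g\|^2=N$. Let $f=|g|$, and let $\mu\in[0,1]$ be the mean of $f$. Since $\mathcal E_F(f)\le g^{\mathsf T}\Lambda g=\theta N$, the spectral gap gives
$$N(1-\mu^2)=\|f-\mu\|^2\le150\,\theta N.$$
Let $x\in\{\pm1\}^V$ agree in sign with $g$. Then
$$\|x-g\|^2=2N(1-\mu)\le2N(1-\mu^2)\le300\,\theta N.$$
It follows that
$$4aN\le x^{\mathsf T}\Lambda x\le2\,g^{\mathsf T}\Lambda g+80\|x-g\|^2\le24002\,\theta N.$$
Thus $\theta/40\ge a/250000$, and so $t\theta/40\ge24a$.

**Powering.** The average of the signed matrices of the 40 letters is $I-\Lambda/40$. Its eigenvalues lie in $[0,1-\theta/40]$. Let $\alpha^{(t)}$ be the pullback of $\alpha$ to $F^{(t)}$. For any $U$ with sign vector $x$, expanding the $t$-th power as a sum over words gives
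$$|\alpha^{(t)}+\delta U|=\frac b2\Big(N-x^{\mathsf T}(I-\Lambda/40)^t\,x\Big)\ge\frac{bN}2\big(1-\mathrm e^{-24a}\big)\ge\frac{bN}4\min(24a,1).$$
By Lemma 5.1, passing to the cloud graph loses a factor of at most 6. This leaves frustration at least $bN\min(a,1/24)$. ∎

### A.6 Proof of Theorem 5.3

**Parts 1 and 2.** The tree $T$ spans $G_1$ and has $O(b^{\kappa+h})=O(b^\kappa)$ vertices. Each level carries at most three of the graphs $\Gamma_i$, $\Gamma_i^+$, $F_i$, all of bounded degree. Each of these graphs takes part in $O(1)$ attachments. Every attachment uses a bounded walk map and tree paths of length at most $h$. Degrees, cycle lengths and loads are therefore bounded independently of $\kappa$. A vertex of $P$ meets only its edges in $G_0$ and one tree edge.

**Part 3.** Given $U$, complement it if necessary so that $|U\cap V_\kappa|\le b^\kappa/2$. Let $x$ count the edges of $\delta U$ in the expander inside $\Gamma_\kappa$. Let $x'$ count the edges of $\delta U$ that join a port to its parent. Distinct ports have distinct parents, so (1) gives
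$$|U\cap P|\le|U\cap V_\kappa|+x'\le3x+x'\le3|\delta U|.$$

**Part 4.** With probability at least $1-\eta$, the implication (3) holds at all $\kappa$ levels. Assume that it does. Let $\alpha$ be flat and not a cut. We bound its frustration from below, so we may add a cut and assume that $\alpha$ vanishes on $T$. Then $\alpha\ne0$, and (2) holds for every attachment.

The labeling is nonzero on some $\Gamma_i^+$. Otherwise (2) would make it zero on all $\Gamma_i$, on $G_0$, on all $Y_i$, and by induction on all $Y_i'$. That would account for every edge. Let $i$ be the least index such that $\alpha$ is nonzero on $\Gamma_i^+$. We claim that
$$\operatorname{fr}_{\Gamma_i^+}(\alpha)>\varepsilon b^i.\tag{6}$$

If $i=0$, the graph has one vertex and no nonzero cuts, so the frustration is at least 1. If $i\ge1$, the two attachments of $\Gamma_i$ give
$$\varphi^*(\alpha|_{\Gamma_i^+})=\alpha|_{\Gamma_i}=q^*(\alpha|_{\Gamma_{i-1}^+})=0,$$
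and (6) follows from (3).

Put $a_j=\operatorname{fr}_{F_j}(\alpha)/(mb^j)$. The graph $\widehat\Gamma_i$ contains a copy of $\Gamma_i^+$, and $F_i$ contains $Y_i$. By (2), (6) and Lemma 5.1, we get $a_i\ge\varepsilon/(6m)$.

For every $j$, the $m/8$ expander copies give $\lambda_2(\widehat\Gamma_j)\ge m/12$. By Lemma 5.1, $\lambda_2(Y_j)\ge1/150$, and the same bound holds for $F_j$. Equation (2) and Lemma 5.2 now give
$$a_{j+1}\ge\min(a_j,1/24)\qquad(0\le j\le\kappa-2).$$
Since $\varepsilon/(6m)<1/24$, it follows that $a_{\kappa-1}\ge\varepsilon/(6m)$. Therefore
$$\operatorname{fr}_{G_1}(\alpha)\ge\operatorname{fr}_{F_{\kappa-1}}(\alpha)\ge\varepsilon b^{\kappa-1}/6.$$
Every flat labeling that is not a cut has at least this weight. ∎

### A.7 Proof of Proposition 6.1 and Theorem 3.3

**Size and time.** Each step of Section 6 increases the size by a constant factor and preserves connectivity and the subgraph $G_0$. Apart from the sampling in Lemma 4.1, all steps are deterministic and take polynomial time.

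**Degrees.** A vertex has at most $\Delta+1$ edges in its copy of $G_2$, two vertical edges, and one chord. A port has one vertical edge and no chord. Every vertex check therefore has weight at most $\Delta+4$.

An edge of a copy of $G_2$ lies in at most two rectangles and one cell. A chord lies in two cells, and a vertical edge lies in at most $\Delta+1$ rectangles. All loads are thus at most $\Delta+1$.

Each edge also lies in two vertex checks. Only the edges of $G_0$ lie in a repaired check, and they have load 1. Hence every ancilla qubit has degree at most $\Delta+3$.

**Expansion.** Given $U\subseteq V(G_2)$, remove from $U$ every splitting path that it contains only in part. There are at most $|\delta U|$ such paths, and each meets at most $c_1$ edges of $G_1$. The new set defines a cut of $G_1$ with at most $(c_1+1)|\delta U|$ edges, and it contains the same ports as $U$. Hence
$$\beta_W(G_2,P)\ge\frac1{3(c_1+1)}\ge\frac1\ell.$$

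Now let $U\subseteq V(G)$, and view its part in layer $j$ as a set $U_j\subseteq V(G_2)$. Put $p_j=\min(|U_j\cap P|,|P\setminus U_j|)$ and $p_*=\min_jp_j$. The layers contribute at least $\sum_jp_j/\ell\ge p_*$ edges to $\delta U$. For each $j$, at least $|U_1\triangle U_j|\ge p_1-p_j$ vertical edges lie in $\delta U$. Thus $|\delta U|\ge p_*+(p_1-p_*)=p_1$, which proves $\beta_W(G,P)\ge1$.

**Completeness after splitting.** Assume that $\mathcal C_1$ is complete to the extent stated in Theorem 5.3(4). Let $\alpha$ be flat on $G_2$ with $|\alpha|<W$. In each splitting path on which $\alpha$ is nonzero, choose a vertex set whose cut agrees with $\alpha$ on that path. Adding these cuts gives a flat labeling $\alpha'$ that vanishes on all splitting paths and satisfies $|\alpha'|\le(c_1+1)|\alpha|$.

Extended by zero on the deleted loops, $\alpha'$ is a flat labeling of $G_1$. By (4), it is a cut of $G_1$. That cut lifts to $G_2$, so $\alpha$ is a cut. Hence $\mathcal C_2$ is $W$-complete.

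**Completeness after thickening and cellulation.** Let $\alpha$ be flat on $G$ with $|\alpha|<W$. The rectangles show that its restrictions to consecutive layers differ by a cut of $G_2$. Each cycle of $\mathcal C_2$ is the sum of its cells in some layer. The restriction of $\alpha$ to layer 1 is therefore flat for $\mathcal C_2$, and hence is a cut.

Add a cut of $G$ so that $\alpha$ vanishes on layer 1 and on all vertical edges. The rectangles force it to vanish on every copy of $G_2$. The cells then force it to vanish on the chords, taken in order along each cellulated cycle. So the original labeling was a cut, and $\mathcal C$ is $W$-complete. ∎
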